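\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in, footskip=1cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\le{\leqslant} \def\ge{\geqslant}

\begin{document}
\title[Smooth Weyl sums]{A short proof of the minor arc estimate for smooth Weyl sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of the estimate of Br\"udern and Wooley for smooth Weyl sums of degree $k\ge 6$ on minor arcs, with their
exponent $\rho(k)$ given by $\rho(k)^{-1}=k(\log k+8.02113)$. Beyond elementary tools, the argument needs only Wooley's bound of 1993 for even
moments. The associated bound for the fractional parts of $\alpha n^k$ follows in a few lines.
\end{abstract}

\maketitle

\section{Introduction}
When the circle method is run with smooth numbers, the work on the minor arcs is usually shared between a mean value estimate and a pointwise bound of
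Weyl's type. This note concerns the latter. Write $\mathscr A(P,R)$ for the set of integers in $[1,P]$ with no prime factor exceeding $R$, put
$e(z)=\mathrm e^{2\pi\mathrm iz}$, and for a fixed natural number $k$ let
\[
f(\alpha;P,R)=\sum_{n\in \mathscr A(P,R)}e(\alpha n^k).
\]
Let $\mathfrak n$ consist of the real numbers $\alpha$ for which the inequality $|q\alpha-a|\le P^{1-k}$ has no solution in coprime integers $a$ and $q$
with $1\le q\le P$. Bounds of the shape $f(\alpha;P,R)\ll P^{1-\rho}$ on $\mathfrak n$, with $R$ a small power of $P$, go back to Vaughan \cite{V89}.
Wooley \cite{W95} reached $\rho^{-1}=k(\log k+O(\log\log k))$, and Br\"udern and Wooley \cite[Theorem 1.1]{BW25} replaced the term $O(\log\log k)$ by
a constant. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}\label{thm1.1}
For $k\ge 6$, put
\[
\rho(k)=\frac{1}{k(\log k+8.02113)}.
\]
There exists $\eta=\eta(k)>0$ such that the bound
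\[
f(\alpha;P,R)\ll P^{1-\rho(k)}
\]
holds uniformly for $\alpha\in\mathfrak n$ and $2\le R\le P^\eta$.
\end{theorem}

We also recover their application to fractional parts \cite[Theorem 1.2]{BW25}. The distance from $\theta$ to the nearest integer is denoted by
$\|\theta\|$.

\begin{theorem}\label{thm1.2}
Let $k\ge 6$, and let $N$ be large enough in terms of $k$. Then for every real $\alpha$ there is a natural number $n\le N$ with
$\|\alpha n^k\|\le N^{-\rho(k)}$.
\end{theorem}

Theorem \ref{thm1.1} supplies the final minor arc saving in the recent proof by Chow and Dietmann \cite{CD} that $G(k)\ll k$ in Waring's problem, and in
its refinement by Davidson \cite{Dav}. Both papers quote it from \cite{BW25}. For large $k$, Davidson improves the exponent in Theorem \ref{thm1.2} to
$1/(12.04k)$ by working with specially constructed sets of integers in place of $\mathscr A(P,R)$.

The proof in \cite{BW25} balances two estimates of different origin. The first takes a decomposition and a spacing argument from the proof of
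\cite[Lemma 4.1]{W95}, and combines them with the Sobolev--Gallagher inequality and a new bound for moments of arbitrary real order. The second is
imported from \cite[Section 3]{BWFr}. It develops the rescaling technique of \cite{BWCr}, which in turn draws on \cite[Lemma 3.1]{W95} and on ideas of
Heath-Brown \cite{HB} and Karatsuba \cite{Kar}.

We keep the plan of balancing two estimates, but use none of these auxiliary results. The main point is to let $\alpha$ decide how the variable of
summation is factorised. If $\alpha$ has a rational approximation of height $Z^k$, we write $n=um$ with $u$ of size about $Z$, and we place in $u$ all
the primes that divide the denominator. Both estimates then concern the same sum over $m$. They are two cases of one inequality (Lemma \ref{lem2.2}), and
a single determinant (Lemma \ref{lem3.2}) settles the spacing problem in each. It also turns out that even moments are enough to reach the constant
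$8.02113$. The only substantial result that we quote is therefore Wooley's mean value estimate \cite[Theorem 2.1]{W93}, which is also the starting point
of \cite{BW25}.

The individual devices are not new. Lemma \ref{lem2.2} is a form of Vinogradov's bilinear method, as in \cite[Lemma 3.1]{W95}, and its last step is
familiar from the double large sieve of Bombieri and Iwaniec \cite{BI}. The factorisation in Lemma \ref{lem3.1} is a variant of
\cite[Lemma 10.1]{V89}, and we follow \cite{W95} in counting $k$-th roots modulo $q$. Fixing a divisor $w$ in the proof of Theorem \ref{thm3.3} is a
pointwise form of the rescaling in \cite{BWCr}. Related H\"older and lattice arguments occur in \cite[Section 11]{Dav}.

\section{Mean values and a bilinear inequality}
From now on $k\ge 6$ is fixed. For an integer $s\ge 2$, let $S_s(X,R)$ count the solutions of
\[
x_1^k+\dots+x_s^k=x_{s+1}^k+\dots+x_{2s}^k
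\]
with all $x_i\in\mathscr A(X,R)$. Define the positive numbers $\delta_{2s}$ and $\Delta_{2s}$ by
\begin{equation}\label{2.1}
\delta_{2s}+\log\delta_{2s}=1-2s/k,\qquad \Delta_{2s}=k\delta_{2s}.
\end{equation}
The following is \cite[Theorem 2.1]{W93}.

\begin{lemma}\label{lem2.1}
For each integer $s\ge 2$ and each $\varepsilon>0$, there exists $\eta>0$ such that
\[
S_s(X,R)\ll X^{2s-k+\Delta_{2s}+\varepsilon}\qquad (2\le R\le X^\eta).
\]
\end{lemma}

The case $s=k$ has a special role. The number $\delta_{2k}$ solves $\delta+\log\delta=-1$, so it is independent of $k$, and it satisfies
$1/4<\delta_{2k}<0.2784646$. We put
\begin{equation}\label{2.2}
D=\frac{2}{1-2\delta_{2k}},\qquad\text{so that}\qquad 4<D<4.513952.
\end{equation}

In what follows, a statement containing $\varepsilon$ is claimed for every $\varepsilon>0$, on the understanding that $2\le R\le P^\eta$ with $\eta>0$
small enough in terms of $\varepsilon$, $k$ and the orders of the moments involved. Implied constants depend only on these same quantities. In particular,
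any fixed power of $R$ is $O(P^\varepsilon)$, and Lemma \ref{lem2.1} is available whenever $P^{1/(k+1)}\le X\le P$.

We work with weighted sums
\begin{equation}\label{2.3}
h(\beta)=\sum_{u\in\mathscr A(X,R)}c(u)e(\beta u^k),\qquad |c(u)|\le 1.
\end{equation}
When $\mathscr V$ is a finite set of integers and $r\in\mathbb N$, let $N_r(\mathscr V)$ be the number of $(m_1,\dots,m_{2r})\in\mathscr V^{2r}$ with
\[
\|\alpha(m_1^k+\dots+m_r^k-m_{r+1}^k-\dots-m_{2r}^k)\|\le X^{-k}.
\]

\begin{lemma}\label{lem2.2}
Let $r\ge 1$ and $s\ge 2$ be integers, and let $P^{1/(k+1)}\le X\le P$. If $\mathscr V$ has at most $V$ elements, then uniformly in $\alpha$ and $c$
one has
\[
\sum_{m\in\mathscr V}|h(\alpha m^k)|\ll P^\varepsilon XV\bigl(X^{\Delta_{2s}}V^{-2r}N_r(\mathscr V)\bigr)^{1/(2rs)}.
\]
\end{lemma}

\begin{proof}
Call the sum on the left $\Sigma$. Let $\nu(y)$ count the representations $y=u_1^k+\dots+u_s^k$ with $u_i\in\mathscr A(X,R)$, so that $\nu$ is
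supported on $[1,Y]$, where $Y=sX^k$. Choose $\xi_m$ of modulus $1$ with $|h(\alpha m^k)|^s=\xi_mh(\alpha m^k)^s$, and put
$g(y)=\sum_{m\in\mathscr V}\xi_me(\alpha ym^k)$. By H\"older's inequality, and on expanding $h^s$, we have
\[
\Sigma^s\le V^{s-1}\sum_{m\in\mathscr V}\xi_mh(\alpha m^k)^s\le V^{s-1}\sum_{1\le y\le Y}\nu(y)|g(y)|.
\]
A second use of H\"older's inequality gives
\begin{equation}\label{2.4}
\Sigma^{2rs}\le V^{2rs-2r}\Bigl(\sum_y\nu(y)\Bigr)^{2r-2}\Bigl(\sum_y\nu(y)^2\Bigr)\sum_{1\le y\le Y}|g(y)|^{2r}.
\end{equation}
Here $\sum\nu(y)\le X^s$ and $\sum\nu(y)^2=S_s(X,R)$.

For the last sum we use the non-negative weight $\phi(y)=(\sin t/t)^2$, where $t=\pi y/(2Y)$. One has $\phi(y)\ge 4/\pi^2$ for $|y|\le Y$, and by
Poisson summation
\[
\sum_{y\in\mathbb Z}\phi(y)e(\beta y)=2Y\max\{0,1-2Y\|\beta\|\}.
\]
This vanishes when $\|\beta\|>X^{-k}$. On expanding $|g(y)|^{2r}$, we therefore find that
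\[
\sum_{1\le y\le Y}|g(y)|^{2r}\ll\sum_{y\in\mathbb Z}\phi(y)|g(y)|^{2r}\ll X^kN_r(\mathscr V).
\]
Inserting these bounds and Lemma \ref{lem2.1} into \eqref{2.4} completes the proof.
\end{proof}

\section{An upper bound for smooth Weyl sums}
Given $\alpha\in\mathbb R$, we use Dirichlet's theorem to choose coprime integers $a$ and $q$ with $1\le q\le P^{k/2}$ and $|q\alpha-a|\le P^{-k/2}$.
Define $Z=Z(\alpha)$ by
\begin{equation}\label{3.1}
Z^k=\max\{q,\,P^k|q\alpha-a|\}.
\end{equation}
Then $Z\le P^{1/2}$. Throughout this section we suppose that
\begin{equation}\label{3.2}
Z\ge P^{1/(k+1)},
\end{equation}
and we take $\eta$ so small that $2R\le Z$. Put
\[
X=2RZ,\qquad M=P/X,\qquad \mathscr M=\{m\in\mathscr A(MR,R): m>M,\ (m,q)=1\}.
\]
Note that $X\le Z^2\le P$ and $MR=P/(2Z)$. Our first lemma reduces $f(\alpha;P,R)$ to a sum over $\mathscr M$.

\begin{lemma}\label{lem3.1}
There is a sum $h$ of the shape \eqref{2.3} for which
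\[
f(\alpha;P,R)\ll P^\varepsilon(M+T),\qquad\text{where}\qquad T=\sum_{m\in\mathscr M}|h(\alpha m^k)|.
\]
\end{lemma}

\begin{proof}
Write each $n\in\mathscr A(P,R)$ as $n=dn'$, where $(n',q)=1$ and every prime factor of $d$ divides $q$. The number of possible values of $d$ is at
most $P^\varepsilon\prod_{p\mid q}(1-p^{-\varepsilon})^{-1}\ll P^{2\varepsilon}$. Hence the integers $n$ with $n'\le M$ contribute
$O(P^{2\varepsilon}M)$.

When $n'>M$, multiply together the prime factors of $n'$, with multiplicity and from the largest downwards, until the product $m$ first exceeds $M$. Let
$p$ be the last prime used, and put $u=n/m$. Then $m$ and $u$ belong respectively to
\begin{align*}
\mathscr M_p&=\{m\in\mathscr M:\text{$m\le Mp$, and $p$ is the least prime factor of $m$}\},\\
\mathscr U_p&=\{u\in\mathscr A(X,R):\text{each prime factor of $u$ divides $q$ or is at most $p$}\}.
\end{align*}
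Conversely, if $m\in\mathscr M_p$, $u\in\mathscr U_p$ and $um\le P$, then this procedure applied to $n=um$ returns $p$, $m$ and $u$. Thus
\[
f(\alpha;P,R)=\sum_{p\le R}\sum_{m\in\mathscr M_p}\sum_{\substack{u\in\mathscr U_p\\ u\le P/m}}e(\alpha m^ku^k)+O(P^{2\varepsilon}M).
\]
The condition $u\le P/m$ is detected by $\int_0^1e(\theta u)\sum_{1\le j\le P/m}e(-\theta j)\,\mathrm d\theta$, and the sum over $j$ has modulus at
most $\min\{P,\|\theta\|^{-1}\}$ for every $m$. The triple sum is therefore
\[
\ll R(\log P)\max_{p,\theta}\sum_{m\in\mathscr M}\Bigl|\sum_{u\in\mathscr U_p}e(\theta u)e(\alpha m^ku^k)\Bigr|,
\]
and the lemma follows.
\end{proof}

The next lemma contains all the Diophantine information that we need.

\begin{lemma}\label{lem3.2}
Let $z$ be an integer with $|z|\le k(MR)^k$ and $\|\alpha z\|\le X^{-k}$. Then $z=ql$ for an integer $l$ with $|l|\le k(MR/Z)^k$.
\end{lemma}

\begin{proof}
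Let $b$ be an integer nearest to $\alpha z$. By \eqref{3.1}, one has
\[
|az-bq|\le q|\alpha z-b|+|z||q\alpha-a|\le (Z/X)^k+k(MRZ/P)^k\le (k+1)2^{-k}<1.
\]
Hence $az=bq$, and so $z=ql$ and $b=al$ for some $l\in\mathbb Z$. It follows that
\[
|l|Z^k=\max\{|z|,\,P^k|\alpha z-b|\}\le k(MR)^k.\qedhere
\]
\end{proof}

For each integer $s\ge 2$, define $\sigma_s$ by
\begin{equation}\label{3.3}
\sigma_s^{-1}=2s+Dk(1+\Delta_{2s}).
\end{equation}

\begin{theorem}\label{thm3.3}
Whenever $s\ge 2$ and \eqref{3.2} holds, one has $f(\alpha;P,R)\ll P^{1-\sigma_s+\varepsilon}$.
\end{theorem}

\begin{proof}
We bound the sum $T$ of Lemma \ref{lem3.1} in two ways. The first bound is useful when $Z$ is small, and comes from the case $r=1$ of Lemma
\ref{lem2.2}. Let $(m_1,m_2)$ be counted by $N_1(\mathscr M)$. Lemma \ref{lem3.2} shows that $m_1^k\equiv m_2^k\pmod q$, and that
\[
kM^{k-1}|m_1-m_2|\le|m_1^k-m_2^k|\le qk(MR/Z)^k.
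\]
By \eqref{3.2} we have $M\le P/Z\le Z^k$, whence $|m_1-m_2|\le qR^k$. Since $(m_2,q)=1$ and there are $O(q^\varepsilon)$ solutions of
$x^k\equiv 1\pmod q$, each $m_2$ confines $m_1$ to $O(q^\varepsilon)$ residue classes modulo $q$, with $O(R^k)$ choices in each class. Thus
$N_1(\mathscr M)\ll P^\varepsilon M$, and Lemma \ref{lem2.2} with $V=MR$ yields
\begin{equation}\label{3.4}
T\ll P^{1+\varepsilon}\bigl(Z^{1+\Delta_{2s}}/P\bigr)^{1/(2s)}.
\end{equation}

The second bound is useful when $Z$ is large. Put $W=2MR/Z=P/Z^2$, so that $1\le W\le M$. Each $m\in\mathscr M$ is $R$-smooth and exceeds $W$, and
hence has a divisor $w$ with $W<w\le WR$. Any such $w$ is coprime to $q$. Writing $\mathscr V_w=\{m\in\mathscr M:w\mid m\}$, we thus have
\begin{equation}\label{3.5}
T\le\sum_{\substack{W<w\le WR\\ (w,q)=1}}\ \sum_{m\in\mathscr V_w}|h(\alpha m^k)|.
\end{equation}
Consider a $2k$-tuple counted by $N_k(\mathscr V_w)$, and put $z=m_1^k+\dots+m_k^k-m_{k+1}^k-\dots-m_{2k}^k$. By Lemma \ref{lem3.2}, one has $z=ql$ with
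$|l|\le k(W/2)^k<w^k$. But $w^k\mid z$ and $(w,q)=1$, so $w^k\mid l$. This forces $z=0$. Since $m/w\in\mathscr A(Z,R)$ for all $m\in\mathscr V_w$, we
infer that
\[
N_k(\mathscr V_w)\le S_k(Z,R)\ll Z^{k+\Delta_{2k}+\varepsilon}.
\]
Now apply Lemma \ref{lem2.2} to each inner sum in \eqref{3.5}, with $V=Z$ and with $k$ in place of both $r$ and $s$. Since $WR\cdot XZ=2R^2P$, we
obtain
\begin{equation}\label{3.6}
T\ll P^{1+\varepsilon}\bigl(Z^{2\Delta_{2k}-k}\bigr)^{1/(2k^2)}=P^{1+\varepsilon}Z^{-1/(Dk)}.
\end{equation}

Raise \eqref{3.4} to the power $2s$, raise \eqref{3.6} to the power $Dk(1+\Delta_{2s})$, and multiply. The powers of $Z$ cancel, leaving
$T\ll P^{1-\sigma_s+\varepsilon}$. Finally, since $\sigma_s^{-1}>k+1$, we have $M\le P^{1-1/(k+1)}\le P^{1-\sigma_s}$. The theorem now follows from
Lemma \ref{lem3.1}.
\end{proof}

\section{The proof of Theorem 1.1}
It remains to choose $s$. By \eqref{2.1}, the quantity $\log(Dk\delta_{2s})$ decreases to $-\infty$ as $s$ runs through the integers from $k$ onwards,
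and it does so in steps smaller than $2/k$. It is positive at $s=k$, since $D\delta_{2k}>1$. We may therefore fix an integer $s\ge k$ for which
\[
y=\log(Dk\delta_{2s})\quad\text{satisfies}\quad |y|\le 1/k.
\]
From \eqref{2.1} and \eqref{3.3}, we then have
\begin{align*}
(k\sigma_s)^{-1}&=1-\delta_{2s}-\log\delta_{2s}+D+\mathrm e^y\\
&=\log k+2+D+\log D+(\mathrm e^y-1-y)-\delta_{2s}.
\end{align*}
The term $-\delta_{2s}$ pays for the restriction of $s$ to integers. Indeed, since $k-1\ge 5>D$, one has
\[
\mathrm e^y-1-y\le y^2\le\frac1{k^2}\le\frac{1-1/k}{Dk}\le\frac{\mathrm e^y}{Dk}=\delta_{2s}.
\]
By \eqref{2.2} we have $D<4.513952$ and $\log D<1.507174$, and so
\[
\sigma_s^{-1}\le k(\log k+2+D+\log D)<k(\log k+8.021126).
\]
In particular $\sigma_s>\rho(k)$. Put $\kappa=(\sigma_s-\rho(k))/2$, and take $\varepsilon=\kappa$ in Theorem \ref{thm3.3}. We conclude that there is a
number $\eta=\eta(k)>0$ such that
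\begin{equation}\label{4.1}
f(\alpha;P,R)\ll P^{1-\rho(k)-\kappa}\quad\text{whenever}\quad Z(\alpha)\ge P^{1/(k+1)}\ \text{ and }\ 2\le R\le P^\eta.
\end{equation}
When $\alpha\in\mathfrak n$, the definition \eqref{3.1} shows that $Z(\alpha)^k>P$. Hence \eqref{4.1} applies, and Theorem \ref{thm1.1} is proved.\qed

\section{The fractional part of $\alpha n^k$}
We deduce Theorem \ref{thm1.2} from \eqref{4.1}. Put $P=N$, $R=P^\eta$ and $J=\lfloor P^{1/(k+1)}\rfloor$.

Suppose first that $Z(j\alpha)<P^{1/(k+1)}$ for some natural number $j\le J$. Then by \eqref{3.1} there is a natural number $q\le P^{k/(k+1)}$ with
$\|qj\alpha\|\le P^{k/(k+1)-k}$. The integer $n=qj$ satisfies $n\le P$ and
\[
\|\alpha n^k\|\le n^{k-1}\|\alpha n\|\le P^{-1/(k+1)}\le P^{-\rho(k)}.
\]

Otherwise, the bound \eqref{4.1} applies to $j\alpha$ for every $j\le J$. Let $A$ be the cardinality of $\mathscr A(P,R)$, and recall the classical
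estimate $A\gg_\eta P$. By the Erd\H os--Tur\'an inequality (see \cite[Chapter 1]{Mon}), the number of $n\in\mathscr A(P,R)$ for which the fractional
part of $\alpha n^k$ lies in $[0,P^{-\rho(k)}]$ is
\[
AP^{-\rho(k)}+O\Bigl(\frac AJ+\sum_{j=1}^J\frac{|f(j\alpha;P,R)|}{j}\Bigr).
\]
The error term is $O(P^{1-1/(k+1)}+P^{1-\rho(k)-\kappa}\log P)$, which is $o(P^{1-\rho(k)})$ uniformly in $\alpha$. This number is therefore positive
once $N$ is large in terms of $k$, and the proof of Theorem \ref{thm1.2} is complete.\qed

\end{document}
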